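\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\title{A Short Proof of the Optimality of\\
Non-Coordination under Costly Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Qiu show that, under increasing certainty equivalence, a planner who
implements a monotone allocation with costly signals cannot help any agent by
coordinating those signals. We give a short proof of their theorem in full
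generality. Each type is asked for the smallest signal that he is assigned by
any schedule deterring upward misreports. One application of the intermediate
value theorem shows that this schedule deters downward misreports too. The
argument treats finite and continuous type spaces together, and it needs no
induction, discretization, or compactness argument.
\end{abstract}

\noindent{\small\textbf{\textit{JEL---}} D47, D61, D82}

\section{Introduction}

When scarce goods are awarded on the strength of costly signals, part of their
value is spent in competing for them. A planner might hope to limit this loss
by collecting reports first and asking for effort only from the likely winners.
\citet{LQ} prove that, for a large class of preferences, she gains nothing by
doing so. If higher types have higher certainty-equivalent signals, then every
mechanism with a monotone interim allocation is dominated, type by type, by one
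in which each agent's signal depends on his own report alone. This paper gives
a simpler proof of that theorem (Theorem~\ref{thm:main}).

The difficulty lies in the incentive constraints. Replacing each random signal
by its certainty equivalent preserves utilities and keeps low types from
imitating high ones, but it may tempt high types to imitate low ones. Li and
Qiu therefore build a new signal schedule. For finitely many types, they define
it recursively by making adjacent upward constraints bind, pass from local to
global constraints, and compare utilities by induction. For an interval of
types, they repeat the construction on nested grids that exhaust the
discontinuities of the allocation and the utility. They then extract a limit by
Helly's selection theorem and verify that it inherits the required
inequalities.

We replace all of this by one definition. Consider every schedule that deters
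upward misreports, and take the pointwise infimum. The infimum still deters
upward misreports. It lies below the certainty equivalents, so the utility
comparison is immediate. It also deters downward misreports: if some types
envied a lower type, their signals could be reduced until the envy disappeared,
contradicting minimality. A variant of Li and Qiu's two-type example shows this
reduction at work.

\begin{example}\label{ex}
Two agents compete for one item. Their types are independent and equally likely
to be $L=0$ or $H=\frac12$. A type $\theta$ who wins with probability $x$ and
produces signal $s$ has utility $x-(s-\theta)^+$.

\textbf{A coordinated mechanism.} The planner selects one agent, by a fair coin
if the reports agree, and with odds of three to one in favor of $H$ otherwise.
The selected agent must produce signal $1$ to collect the item, and the other
produces $0$. Reports $L$ and $H$ win with probabilities $\frac38$ and
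$\frac58$. Selection is worth $0$ to type $L$ and $\frac12$ to type $H$, so
truthful reporting is optimal and the utilities are $0$ and $\frac5{16}$.

\textbf{Removing coordination.} The sure signals that give the same utilities
are $\frac38$ for $L$ and $\frac{13}{16}$ for $H$. Type $L$ does not want to
imitate $H$, but type $H$ now obtains $\frac38>\frac5{16}$ by imitating $L$.
Reduce the signal of $H$ to $\frac34$, where he is indifferent between the two
offers. Type $L$ finds signals more costly, so he is still deterred. Thus the
downward violation revealed a smaller schedule that deters upward misreports.
The smallest such schedule is $(0,\frac14)$. It is fully incentive compatible
and gives utilities $\frac38$ and $\frac58$.
\end{example}

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:main} states
the theorem and sketches the argument. Section~\ref{sec:disc} discusses the
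hypotheses and strict improvement, and Section~\ref{sec:concl} concludes.
Appendix~\ref{app:main} contains the complete proof.

\subsection{Related Work}

The model and the theorem belong to \citet{LQ}. So do two of the four steps
below, both of which we prove again: the use of certainty equivalents to
preserve upward constraints (Step~1), and the redrawing of types that share a
signal (Step~4). Our contribution is the argument between them (Steps~2 and~3).
The theorem extends the optimality of all-pay formats in quasi-linear money
burning \citep{HR,Con}, and \citet{LQ26} apply it to characterize optimal
mechanisms. \citet{PRS} study deterministic score recommendations for a single
agent.

Keeping one direction of the incentive constraints and recovering the other at
an optimum is an established method in screening; see \citet{MM} and, for
general type distributions, \citet{Hel}. The closest example in design is
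\citet{Yang}, who removes a costly instrument while preserving the downward
constraints and then proves that those constraints suffice. His model is
quasi-linear, and his principal also optimizes over the allocation. Here the
allocation must be kept at every type, and utility need not be quasi-linear.
One-directional constraints are also studied by \citet{KS} and \citet{Yoon}.

Our schedule is the counterpart of the least-cost separating outcome of
\citet{Riley}, and obtaining it as an infimum follows the familiar pattern of
\citet{Tarski}. \citet{NS} and \citet{TH} show that monotone allocations are
implementable without quasi-linearity, and the former also develop the lattice
structure of implementable utility profiles. Both assume that transfers can
compensate for any change of allocation. That may fail here, since signals are
nonnegative and utility may be bounded or flat in the signal. We use none of
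these results in the proof.

\section{Model}\label{sec:model}

We follow \citet{LQ}. There are $k$ identical items and $n>k$ agents, and the
feasible allocations form the convex set
$X=\{\bs x\in[0,1]^n:\sum_i x_i\le k\}$. Types are independent. Agent $i$'s
type has distribution $F_i$ on $\Theta_i\subset\R_+$, which is a compact
interval or a finite set. Write $\bs\Theta=\prod_i\Theta_i$. An agent of type
$\theta$ who wins with probability $x$ and produces the public signal
$s\in\R_+$ has utility $u_i(x,s,\theta)$.

\begin{assumption}[regularity]\label{a:reg}
Each $u_i$ is continuous and bounded, with $u_i(x,0,\theta)\in[0,1]$. It
increases strictly in $x$, decreases weakly in $s$, and increases weakly in
$\theta$. It has the expected utility form
$u_i(x,s,\theta)=x\,u_i(1,s,\theta)+(1-x)\,u_i(0,s,\theta)$.
\end{assumption}

\paragraph{Mechanisms.}
A \emph{direct mechanism} consists of Borel maps
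$\tilde{\bs s}:\bs\Theta\to\Delta(\R_+^n)$ and
$\bs y:\bs\Theta\times\R_+^n\to X$. The agents report types, a profile of
recommendations is drawn from $\tilde{\bs s}$, and each agent learns his own
recommendation and produces a signal. An agent who obeys wins with probability
$y_i$, evaluated at the reports and signals. An agent who disobeys receives
nothing, so he may as well produce signal $0$. The mechanism is \emph{incentive
compatible} if, when the others are truthful and obedient, no type gains by
misreporting, disobeying some recommendations, or both. It is a
\emph{non-coordination} mechanism if each recommendation is a deterministic
function $s_i$ of the agent's own report and $\bs y$ depends only on signals.

\paragraph{Interim approach.}
Let $G_i^\theta$ be the joint distribution of agent $i$'s winning probability
and signal when he reports $\theta$, the others are truthful, and everyone
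obeys. By independence, it does not depend on his true type. For a distribution
$G$ of $(x,s)$, put $U_i(\theta;G)=\E_G[u_i(x,s,\theta)]$. The interim
allocation and utility are
\[
Q_i(\theta)=\E_{G_i^\theta}[x],\qquad U_i(\theta)=U_i(\theta;G_i^\theta).
\]
A mechanism \emph{implements} $(\bs Q,\bs U)$ if it is incentive compatible and
induces these functions. An agent can misreport and obey, and he can always
produce signal $0$. Implementation therefore implies
\begin{equation}\label{eq:old}
U_i(\theta)\ge U_i(\theta;G_i^{\theta'})
\quad\text{and}\quad
U_i(\theta)\ge u_i(0,0,\theta)
\qquad\text{for all }\theta,\theta'.
\end{equation}
In a non-coordination mechanism, each report leads to a single recommendation,
which the agent either obeys or disobeys. Since $u_i$ is affine in $x$, such a
mechanism is incentive compatible whenever, for all $i,\theta,\theta'$,
\begin{equation}\label{eq:new}
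u_i\big(Q_i(\theta),s_i(\theta),\theta\big)\ \ge\
\max\Big\{u_i\big(Q_i(\theta'),s_i(\theta'),\theta\big),\ u_i(0,0,\theta)\Big\}.
\end{equation}

\paragraph{Principal's payoff.}
Given $\bs Q$, the planner maximizes
$\sum_i\E[w_i(\theta_i)U_i(\theta_i)]$ for some nonnegative weights $w_i$. The
comparison below holds type by type, so the weights play no further role.

\section{Optimality of Non-coordination Mechanisms}\label{sec:main}

\subsection{Assumptions}

The two remaining hypotheses are also those of \citet{LQ}. The first is single
crossing in the sense of \citet{MS}, imposed only on sure signals.

\begin{assumption}[weak single crossing]\label{a:sc}
Let $x'\ge x$, $s'\ge s$, and $\theta'>\theta$. If type $\theta$ of agent $i$
strictly prefers $(x',s')$ to $(x,s)$, then so does type $\theta'$. The same
holds for weak preference.
\end{assumption}

\begin{definition}
A \emph{certainty-equivalent signal} of $G$ for type $\theta$ is a number
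$\Sigma_i(G,\theta)\in\R_+$ with
$u_i\big(\E_G[x],\Sigma_i(G,\theta),\theta\big)=U_i(\theta;G)$.
\end{definition}

Li and Qiu hold the marginal distribution of $x$ fixed in this definition. That
is equivalent to holding its mean fixed, because $u_i$ is affine in $x$.

\begin{assumption}[increasing certainty equivalence]\label{a:ice}
For each $i$ and $G$, the certainty-equivalent signal $\Sigma_i(G,\theta)$
exists and is weakly increasing in $\theta$.
\end{assumption}

If utility is flat in the signal, certainty equivalents need not be unique, and
any weakly increasing selection will do. In Example~\ref{ex} one can take
$\Sigma_i(G,\theta)=\E_G[\max\{s,\theta\}]$.

\subsection{Main Theorem}

\begin{theorem}[\citealp{LQ}, Theorem 1]\label{thm:main}
Let Assumptions~\ref{a:reg}--\ref{a:ice} hold. If a direct mechanism implements
$(\bs Q,\bs U)$ and every $Q_i$ is weakly increasing, then a non-coordination
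mechanism implements some $(\bs Q,\bs U^\dagger)$ with
$U_i^\dagger(\theta)\ge U_i(\theta)$ for every agent $i$ and every
$\theta\in\Theta_i$.
\end{theorem}

The utilities $\bs U^\dagger$ in our proof depend on the original mechanism
only through $\bs Q$. A single mechanism therefore dominates every
implementation of $\bs Q$, and it solves the planner's problem for all weights
at once.

\paragraph{Proof Sketch.}
Fix an agent, and let $\T$ be the set of signal schedules under which no type
wants to imitate a higher type. The certainty equivalents of the original
mechanism form a member of $\T$. Let $s$ be the pointwise infimum of $\T$. By
continuity in the signal, $s\in\T$.

\textbf{Utility improvement.} The schedule $s$ lies below the certainty
equivalents, so no type is worse off.

\textbf{Incentive compatibility.} Suppose that some types strictly prefer the
offer made to type $a$. Reduce the signal of each of them until he is
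indifferent between that offer and his own. By single crossing, every type
below him likes the revised offer no better than $a$'s. After the reduction,
nobody prefers $a$'s offer to his own. The new schedule therefore lies in $\T$,
which contradicts the minimality of $s$.

Finally, each signal reveals the interim allocation of its sender, so the items
can be assigned on the basis of signals alone. Appendix~\ref{app:main} gives
the details.

\section{Discussions}\label{sec:disc}

\subsection{Hypotheses Used in the Proof}

The proof does not use continuity or monotonicity of $u_i$ in the type, or the
weak-preference half of Assumption~\ref{a:sc}. Nor does it use boundedness,
provided that the lotteries $G_i^\theta$ have certainty equivalents. It
therefore covers unbounded costs such as the one in Example~\ref{ex}.

Assumption~\ref{a:ice} is applied only to the lotteries $G_i^\theta$ that the
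original mechanism generates. If only winners are asked to signal, each of
these is supported on $(0,0)$ and one point $(1,s)$, and the assumption is
needed only for such lotteries. This gives the result of
\citet[Proposition~3]{LQ} on ex post certification.

\subsection{Strict Improvement}

Li and Qiu remark that the improvement is strict when certainty equivalents
increase strictly, and they sketch the argument for finite type spaces. In that
setting it follows quickly from minimality. We assume that signals are strictly
costly, since randomizing among free signals wastes nothing. We make no claim
of strictness for a continuum of types.

\begin{proposition}\label{prop:strict}
In Theorem~\ref{thm:main}, suppose also that $\Theta_i$ is finite, that $u_i$
decreases strictly in $s$, and that $\Sigma_i(G,\cdot)$ increases strictly
whenever the signal is non-degenerate under $G$. Then the mechanism of
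Appendix~\ref{app:main} satisfies $U_i^\dagger(b)>U_i(b)$ for every type $b$
whose signal is non-degenerate under $G_i^b$.
\end{proposition}

The proof is in Appendix~\ref{app:strict}.

\section{Conclusions}\label{sec:concl}

The optimality of non-coordination rests on two separate facts. Increasing
certainty equivalence lets the planner remove randomness from signals without
inviting upward misreports. Single crossing ensures that the least schedule
deterring upward misreports deters downward ones as well. Neither fact refers
to adjacent types, which is why a continuum of types needs no separate
treatment.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix an agent, and drop his index until it is needed in Step~4. A
\emph{schedule} is any function $t:\Theta\to\R_+$. It offers type $\theta$ the
pair $(Q(\theta),t(\theta))$, which is worth
$V_t(\theta)=u(Q(\theta),t(\theta),\theta)$ to him. Let $\T$ be the set of
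schedules such that
\begin{equation}\label{eq:up}
u\big(Q(\theta'),t(\theta'),\theta\big)\le V_t(\theta)
\qquad\text{whenever }\theta<\theta'.
\end{equation}

\paragraph{Step 1: The certainty equivalents belong to $\T$.}
Put $c(\theta)=\Sigma(G^\theta,\theta)$, so that $V_c=U$. For $\theta<\theta'$,
Assumption~\ref{a:ice} gives $c(\theta')\ge\Sigma(G^{\theta'},\theta)$. Hence,
by \eqref{eq:old},
\begin{equation}\label{eq:ce}
u\big(Q(\theta'),c(\theta'),\theta\big)
\le u\big(Q(\theta'),\Sigma(G^{\theta'},\theta),\theta\big)
=U(\theta;G^{\theta'})\le V_c(\theta).
\end{equation}

\paragraph{Step 2: $\T$ has a least element.}
Define
\[
s(\theta)=\inf_{t\in\T}t(\theta).
\]
For $\theta<\theta'$ and every $t\in\T$, we have
$u(Q(\theta'),t(\theta'),\theta)\le V_t(\theta)\le V_s(\theta)$. Letting
$t(\theta')$ approach $s(\theta')$ shows, by continuity in the signal, that
$s\in\T$. Since $s\le c$, we also have $V_s\ge U$.

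\paragraph{Step 3: Under $s$, no type prefers another type's offer.}
Fix a type $a$. Let $W(\theta)=u(Q(a),s(a),\theta)$ be the value of $a$'s offer
to type $\theta$, and let
\[
A=\{\theta:W(\theta)>V_s(\theta)\}.
\]
We show that $A$ is empty. Each $\theta\in A$ exceeds $a$, because $s\in\T$.
Thus $Q(\theta)\ge Q(a)$, and
\[
u\big(Q(\theta),s(a),\theta\big)\ \ge\ W(\theta)\ >\
u\big(Q(\theta),s(\theta),\theta\big).
\]
It follows that $s(a)<s(\theta)$. By the intermediate value theorem, there is
$t(\theta)\in[s(a),s(\theta))$ with $u(Q(\theta),t(\theta),\theta)=W(\theta)$.
Set $t=s$ outside $A$. Then $V_t=\max\{V_s,W\}$.

To check \eqref{eq:up} for $t$, take $\theta<\theta'$. If $\theta'\notin A$,
its offer is unchanged and is worth at most $V_s(\theta)$ to type $\theta$. If
$\theta'\in A$, its new offer is at least $(Q(a),s(a))$ in both coordinates,
and $\theta'$ is indifferent between the two. By Assumption~\ref{a:sc}, the
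lower type $\theta$ cannot strictly prefer the new offer, so it is worth at
most $W(\theta)$ to him. In both cases the value is at most $V_t(\theta)$, so
$t\in\T$. Therefore $t\ge s$. But $t<s$ on $A$, so $A$ is empty.

\paragraph{Step 4: Allocating on the basis of signals.}
The schedule $s$ is weakly increasing, and hence Borel. Indeed, suppose that
$a<b$ and $s(a)>s(b)$, and reduce $a$'s signal to $s(b)$. Type $a$ is no worse
off, and each $\theta<a$ values the new offer at
$u(Q(a),s(b),\theta)\le u(Q(b),s(b),\theta)\le V_s(\theta)$. The reduced
schedule thus lies in $\T$, contradicting minimality.

Call the nonempty level sets of $s$ \emph{pools}. As $s$ is monotone, all but
countably many pools are singletons. By Step~3 and strict monotonicity of $u$
in $x$, the allocation $Q$ is constant on each pool.

Now restore the indices. Let $\bs q(\bs\theta)\in X$ be the expected allocation
of the original mechanism when the reports are $\bs\theta$ and everyone obeys.
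Then $\E_{\bs\theta_{-i}}[q_i(\theta,\bs\theta_{-i})]=Q_i(\theta)$ for every
$\theta\in\Theta_i$. The new mechanism recommends $s_j(\theta_j)$ to an agent
$j$ who reports $\theta_j$. At a signal profile
$\bs\sigma\in\prod_j s_j(\Theta_j)$, independently for each $j$, draw $\tau_j$
from $F_j$ conditioned on the pool $s_j^{-1}(\sigma_j)$. If that pool has
probability zero, let $\tau_j$ be a fixed member of it. Set
\[
\bs y^\dagger(\bs\sigma)=\E[\bs q(\tau_1,\dots,\tau_n)]\in X,
\]
and set $\bs y^\dagger=0$ at all other profiles.\footnote{This rule is Borel.
The range of the monotone map $s_j$ is a Borel set, and outside countably many
signals $\tau_j$ is given by the monotone inverse of $s_j$.}

If $j$ is truthful and obedient, then $\tau_j$ has distribution $F_j$:
singleton pools are left alone, and each of the countably many other pools is
either null or redrawn from its own conditional distribution. The $\tau_j$ are
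also independent. Hence an agent $i$ who reports any $\theta$ and obeys wins
with probability $\E[Q_i(\tau_i)]$. This equals $Q_i(\theta)$, because $\tau_i$
lies in the pool of $\theta$.

The new mechanism therefore has interim allocation $\bs Q$ and interim
utilities $U_i^\dagger=V_{s_i}$. Step~2 and \eqref{eq:old} give
$U_i^\dagger(\theta)\ge U_i(\theta)\ge u_i(0,0,\theta)$. Together with Step~3,
this is \eqref{eq:new}, so the mechanism is incentive compatible. \qed

\section{Proof of Proposition~\ref{prop:strict}}\label{app:strict}

Use the notation of Appendix~\ref{app:main}. Let $t=c$ except at $b$. If $b$
has a predecessor $b^-$, set $t(b)=\Sigma(G^b,b^-)$, which is less than $c(b)$
by hypothesis. If $b$ is the lowest type, set $t(b)=0$. This too is less than
$c(b)$, since $G^b$ requires a positive signal with positive probability and so
$U(b)<u(Q(b),0,b)$.

We have $V_t\ge V_c$, and $t(b)\ge\Sigma(G^b,\theta)$ for every $\theta<b$.
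Hence \eqref{eq:ce} remains true with $t$ in place of $c$, and $t\in\T$. Thus
$s(b)\le t(b)<c(b)$, which gives $U^\dagger(b)>U(b)$. \qed

\begin{thebibliography}{99}

\bibitem[Condorelli(2012)]{Con}
Condorelli, D. (2012). What money can't buy: Efficient mechanism design with
costly signals. \emph{Games and Economic Behavior}, 75(2):613--624.

\bibitem[Hartline and Roughgarden(2008)]{HR}
Hartline, J.~D. and Roughgarden, T. (2008). Optimal mechanism design and money
burning. In \emph{Proceedings of the 40th ACM Symposium on Theory of
Computing}, pages 75--84.

\bibitem[Hellwig(2010)]{Hel}
Hellwig, M.~F. (2010). Incentive problems with unidimensional hidden
characteristics: A unified approach. \emph{Econometrica}, 78(4):1201--1237.

\bibitem[Kr\"ahmer and Strausz(2024)]{KS}
Kr\"ahmer, D. and Strausz, R. (2024). Unidirectional incentive compatibility.
CRC TR 224 Discussion Paper 524.

\bibitem[Li and Qiu(2023)]{LQ}
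Li, Y. and Qiu, X. (2023). Mechanism design under costly signaling: The value
of non-coordination. arXiv:2302.09168. References are to the revised version
with this title.

\bibitem[Li and Qiu(2026)]{LQ26}
Li, Y. and Qiu, X. (2026). Allocating resources under strategic
misrepresentation. arXiv:2603.04173.

\bibitem[Matthews and Moore(1987)]{MM}
Matthews, S. and Moore, J. (1987). Monopoly provision of quality and
warranties: An exploration in the theory of multidimensional screening.
\emph{Econometrica}, 55(2):441--467.

\bibitem[Milgrom and Shannon(1994)]{MS}
Milgrom, P. and Shannon, C. (1994). Monotone comparative statics.
\emph{Econometrica}, 62(1):157--180.

\bibitem[N\"oldeke and Samuelson(2018)]{NS}
N\"oldeke, G. and Samuelson, L. (2018). The implementation duality.
\emph{Econometrica}, 86(4):1283--1324.

\bibitem[Perez-Richet and Skreta(2024)]{PRS}
Perez-Richet, E. and Skreta, V. (2024). Score-based mechanisms.
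arXiv:2403.08031.

\bibitem[Riley(1979)]{Riley}
Riley, J.~G. (1979). Informational equilibrium. \emph{Econometrica},
47(2):331--359.

\bibitem[Tarski(1955)]{Tarski}
Tarski, A. (1955). A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics}, 5(2):285--309.

\bibitem[Tian and Hu(2024)]{TH}
Tian, J. and Hu, J. (2024). (Strong) implementability with transfer. Working
paper.

\bibitem[Yang(2021)]{Yang}
Yang, F. (2021). Costly multidimensional screening. arXiv:2109.00487.

\bibitem[Yoon(2026)]{Yoon}
Yoon, K. (2026). On the sufficiency of unidirectional incentive compatibility
in auctions. arXiv:2606.03051.

\end{thebibliography}

\end{document}
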